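\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}[1]{\mathcal{B}^{#1}}
\newcommand{\so}{\mathfrak{so}}

\title{A short proof of the Kundt theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Kundt conjecture, a Lorentzian manifold that is not determined by its scalar polynomial curvature invariants carries a null geodesic congruence without twist, shear or expansion. Aadne and Wylleman proved Kundt theorems in dimensions 3 and 4 which use three derivatives of the curvature and no regularity assumptions. They also settled, in any dimension, the cases of generic Ricci type II and of Ricci or Weyl type III or N. We give a short proof of these results. Differentiation along a geodesic shows that the leading boost weight part of an iterated covariant derivative is given by a power of one null rotation generator. An $\mathfrak{sl}_2$ identity then replaces the component calculations. The type III and N results are obtained for tensors of any rank and symmetry.
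\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth spacetime of dimension $n\geq3$ with a null congruence $c$, that is, a smooth field of null lines. A tensor is {\em algebraically special}, or just {\em special}, if its boost order along $c$ is at most zero~\cite{Milson,Review}. The congruence is {\em Kundt} if it is geodetic and free of twist, shear and expansion. If in addition the Riemann tensor and all its covariant derivatives are special, the spacetime is {\em degenerate Kundt}~\cite{Kundt}. Coley, Hervik and Pelavas proposed the following~\cite{CHP10}.

\begin{conjecture}\label{conj}
A spacetime whose Riemann tensor and its covariant derivatives are all special along one null congruence is locally degenerate Kundt, possibly with respect to another congruence.
\end{conjecture}

The conjecture comes from the equivalence problem. By Hervik's alignment theorem~\cite{Hervik}, a spacetime that is not characterized by its scalar polynomial invariants has aligned special curvature tensors, so conjecture~\ref{conj} would identify such spacetimes as degenerate Kundt. The case of vanishing invariants was settled in~\cite{VSI4,VSIn}, and a related result for $p$-forms is in~\cite{OP}. Dimension 4 was treated in~\cite{CHP09} by a case analysis which uses four derivatives of the curvature and assumes that algebraic types are locally constant.

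The closest earlier work is that of Aadne and Wylleman~\cite{AW}. Their culminating theorem \cite[theorem 6]{AW} removes the constancy assumption in dimension 4 and needs only three derivatives. They also treat dimension 3 and, in any dimension, generic Ricci type II and Ricci or Weyl type III or N. Their proof applies a formula for the first covariant derivative repeatedly, with a separate component calculation for each tensor and each type. The conformally flat case is then handled by a long list of component identities, or by a further case distinction based on the Pleba\'nski tensor.

We reprove these theorems from two facts, established in section~\ref{sec:rot}. The first is a formula for the leading part of the $j$th derivative of an arbitrary tensor; for $j=1$ it is the factorization theorem of~\cite{AW} in different notation. The second is the standard ladder operator identity for $\mathfrak{sl}_2$, written with the Euclidean inner product used in~\cite{Hervik,HOW}. Together they show that, where $c$ is not Kundt, a tensor with enough special derivatives has an $\so(1,2)$-invariant weight zero part, and vanishes if that part does. The generic case (section~\ref{sec:generic}), types III and N (section~\ref{sec:IIIN}) and dimension 3 (section~\ref{sec:3}) then take a few lines each. The four-dimensional theorem is proved in section~\ref{sec:4}. There we also borrow curvature projectors from~\cite{CHP09} and the use of the Bianchi identity from \cite[remark 1]{AW}; the latter is a classical computation for Codazzi tensors \cite[chapter 16]{Besse}. Appendix~\ref{app} collects elementary facts on boost weights. No result of~\cite{AW} is assumed, and we make no claim about the remaining cases of conjecture~\ref{conj}.

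\medskip
{\em General notation.} Vectors and covectors are identified by $g$, and endomorphisms act on tensors as derivations. We write $Rm$, $C$, $S$ and $R$ for the Riemann tensor, Weyl tensor, trace-free Ricci tensor and scalar curvature. Locally we use a null frame $\{k,l,m_i\}$ with $k\in c$, $g(k,l)=1$ and $m_i$ an orthonormal basis of $E=\{k,l\}^\perp$. The boost generator $H$ is given by $Hk=-k$, $Hl=l$, $H|_E=0$. Every tensor decomposes as $T=\sum_bT_b$, where $HT_b=bT_b$, and $T_b$ is its part of {\em weight} $b$. The tensors with $T_b=0$ for all $b>s$ form the space $\B{s}$ of tensors of boost order at most $s$.

\section{Null rotations and covariant derivatives}\label{sec:rot}

For $v\in E$ consider the null rotation generators
\begin{equation}\label{N}
N_vx=g(x,l)\,v-g(x,v)\,l,\qquad N_v^*x=g(x,v)\,k-g(x,k)\,v .
\end{equation}
They are $g$-skew, and they respectively raise and lower weights by one. If $v\neq0$, then $N_v$, $N_v^*$ and $H$ span the Lorentz algebra $\so(L_v)$ of the timelike 3-space
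\[
L_v=\Span\{k,l,v\}.
\]
For a timelike 3-space $L$, we call a tensor {\em $L$-invariant} if it is annihilated by $\so(L)$, which acts by zero on $L^\perp$.

\begin{lemma}\label{lem:sl2}
Let $0\neq v\in E$.
\begin{enumerate}[a)]
\item If $T$ has weight $0$ and $N_vT=0$, then $T$ is $L_v$-invariant.
\item If $T\neq0$ has weight $-s<0$, then $N_v^{s+1}T\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give tensors the Euclidean inner product $(\cdot,\cdot)$ for which the frame $\{k,l,m_i\}$ is orthonormal. By \eqref{N}, $N_v^*$ is the adjoint of $N_v$ and $[N_v,N_v^*]=|v|^2H$. These relations pass from vectors to tensors, so for $T$ of weight $b$
\begin{equation}\label{ladder}
\|N_vT\|^2=\|N_v^*T\|^2-b\,|v|^2\|T\|^2 .
\end{equation}
Taking $b=0$ gives a). By \eqref{ladder}, $N_v$ is injective on each negative weight, so in b) the tensor $Y=N_v^sT$ is non-zero and of weight $0$. From $(N_v^*Y,N_v^{s-1}T)=\|Y\|^2$ we get $N_v^*Y\neq0$, and then $N_vY\neq0$ by \eqref{ladder}.
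\end{proof}

For a tangent vector $X$ we have $\nabla_Xk\in c^\perp=c\oplus E$. Let $\beta(X)$ be its component in $E$. The congruence is geodetic at $p$ if $\beta(k_p)=0$, and Kundt at $p$ if $\beta$ vanishes on $c_p^\perp$. Throughout the paper
\[
U=\{p\in M:\ c\text{ is not Kundt at }p\},
\]
which is an open set. We write $\nabla^j_XT$ for $\nabla^jT$ with $X$ inserted in all $j$ derivative slots.

\begin{theorem}\label{thm:leading}
Let $T\in\B{s}$ near $p$, let $X\in T_pM$ and put $v=\beta(X)$. Then at $p$, for every $j\geq0$,
\begin{equation}\label{leading}
\nabla^j_XT\equiv N_v^jT_s\pmod{\B{s+j-1}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma$ be the geodesic with $\dot\gamma(0)=X$. Since $\dot\gamma$ is parallel, $\nabla^j_XT=(D/dt)^jT$ at $t=0$. On frame components along $\gamma$,
\[
D/dt=d/dt+\Omega(t),
\]
where $\Omega(t)$ is the $g$-skew endomorphism sending each frame vector $e$ to $\nabla_{\dot\gamma}e$. Put $v(t)=\beta(\dot\gamma(t))$. The skew endomorphism $\Omega(t)-N_{v(t)}$ preserves $c$, hence also $c^\perp$, so it does not raise boost order. Neither does $d/dt$. Thus each application of $D/dt$ raises the bound on the boost order by one, and acts on the top part as $N_{v(t)}$. Apply it $j$ times and put $t=0$.
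\end{proof}

Call a tensor field $T$ {\em $j$-special} if $T,\nabla T,\dots,\nabla^jT$ are all special. By the Leibniz rule, this property is preserved by sums, tensor products, contractions and index permutations, and by taking the reciprocal of a nowhere vanishing function.

\begin{corollary}\label{cor:key}
Let $T$ be $j$-special, $j\geq1$, on an open set $O\subset U$.
\begin{enumerate}[a)]
\item If $p\in O$, $X\in c_p^\perp$ and $v=\beta(X)\neq0$, then $T_0$ is $L_v$-invariant at $p$.
\item If $T_0=0$ on $O$, then $T\in\B{-j}$ on $O$. In particular $T=0$ if $j=3$ and $T$ is a rank 2 tensor or the Weyl tensor, or if $j=2$ and $T$ is a vector field.
\end{enumerate}
\end{corollary}

\begin{proof}
At each point of $O$ there is an $X\in c^\perp$ with $v=\beta(X)\neq0$. Suppose that $T\in\B{-s}$ on $O$, where $0\leq s<j$. As $X\in c^\perp$, the tensor $\nabla_X^{s+1}T$ is special. Its weight one part therefore vanishes, which by \eqref{leading} means that
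\[
N_v^{s+1}T_{-s}=0 .
\]
For $s=0$, lemma~\ref{lem:sl2}a gives a). For $s\geq1$, lemma~\ref{lem:sl2}b gives $T_{-s}=0$ at every point of $O$, and b) follows by induction on $s$. The last assertion uses the range of weights in (A1).
\end{proof}

\section{The Kundt theorem for generic Ricci type II}\label{sec:generic}

A special $S$, viewed as an endomorphism, has $c$ as an eigendirection. The generalized eigenspace containing $c$ is the timelike one, and generically it has dimension 2. The following is \cite[theorem 2]{AW}.

\begin{theorem}
Let $S$ and $\nabla S$ be special. If the timelike generalized eigenspace of $S$ has dimension 2 at $p$, then $c$ is Kundt near $p$.
\end{theorem}

\begin{proof}
The eigenvalue $S(k,l)$ belonging to $c$ has algebraic multiplicity 2 at $p$, hence at most 2 near $p$. Since $S$ preserves the flag $c\subset c^\perp$, it has the same characteristic polynomial as $S_0$. At a point of $U$, corollary~\ref{cor:key}a and (A3) show that $S_0$ is a scalar on a 3-space containing $c$, so the multiplicity is at least 3 there.
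\end{proof}

\section{The Kundt theorem for types III and N}\label{sec:IIIN}

\begin{theorem}\label{thm:IIIN}
Let $T$ be any tensor field of constant boost order $-s<0$ along $c$. If $\nabla^sT$ is special, then $c$ is geodetic. If $\nabla^{s+1}T$ is special, then $c$ is Kundt.
\end{theorem}

\begin{proof}
If $\nabla^sT$ is special, then $\nabla_k^sT\in\B{-s}$, so its weight zero part $N_{\beta(k)}^sT_{-s}$ vanishes. If $\nabla^{s+1}T$ is special and $X\in c^\perp$, then the weight one part $N_{\beta(X)}^{s+1}T_{-s}$ of $\nabla_X^{s+1}T$ vanishes. Since $T_{-s}\neq0$, lemma~\ref{lem:sl2}b gives $\beta(k)=0$ in the first case and $\beta(X)=0$ in the second.
\end{proof}

The cases $s=1,2$ contain \cite[propositions 1--5]{AW}, which concern null vectors, symmetric rank 2 tensors and symmetric double 2-forms. By (A2), a non-zero tensor of negative boost order along one null line is special along no other. So conjecture~\ref{conj} holds when $S$ or $C$ is of type III or N.

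\section{The Kundt theorem in dimension 3}\label{sec:3}

The following is \cite[theorem 3]{AW}.

\begin{theorem}
Let $n=3$ and let $S$ be 3-special. Then $c$ is Kundt on the closure of the set where $S\neq0$.
\end{theorem}

\begin{proof}
At a point of $U$ the space $L_v$ is the whole tangent space, so $S_0$ is a multiple of $g$ by corollary~\ref{cor:key}a and (A3). Being trace-free, it is zero. By corollary~\ref{cor:key}b, $S$ vanishes on the open set $U$.
\end{proof}

\section{The Kundt theorem in dimension 4}\label{sec:4}

Let $n=4$. We first give a criterion for a warped product and then determine the curvature on $U$. The main theorem follows from these two propositions. Besides the Gauss equation, we use two classical facts (see \cite[chapters 3 and 4]{Exact}).
\begin{itemize}
\item A non-zero tensor with the algebraic symmetries of the Weyl tensor has at most four principal null directions, that is, null lines along which its boost order is at most 1.
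\item If $C=0$ and $F=S+\frac1{12}Rg$, then $R_{abcd}=g_{a[c}F_{d]b}-g_{b[c}F_{d]a}$, and the Bianchi identity says that $\nabla F$ is totally symmetric.
\end{itemize}

Both propositions involve tensors of the form
\begin{equation}\label{S}
S=\lambda\left(u\otimes u-\tfrac14g\right),\qquad g(u,u)=1 .
\end{equation}
By (A3), these are the $u^\perp$-invariant trace-free symmetric tensors. For $\lambda\neq0$ they satisfy
\begin{equation}\label{lambda}
\tr S^2=\tfrac34\lambda^2,\qquad \lambda=2\tr S^3/\tr S^2 .
\end{equation}

\begin{proposition}\label{prop:warp}
Suppose that on an open set $C=0$ and \eqref{S} holds with smooth $u$ and $\lambda$, where $\lambda$ is nowhere zero and $d\lambda$ is a multiple of $u$. Then there is a function $\theta$ with
\begin{equation}\label{du}
\nabla u=\theta\,(g-u\otimes u),
\end{equation}
and locally $g=dx^2+f(x)h$, where $f>0$ and $h$ is a three-dimensional Lorentzian metric of constant curvature.
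\end{proposition}

\begin{proof}
Write $F=\mu g+\lambda\,u\otimes u$. For $X,Y,Z\perp u$ the symmetry of $\nabla F$ gives
\begin{align*}
(\nabla_XF)(Y,Z)=(\nabla_YF)(X,Z):&\qquad X(\mu)\,g(Y,Z)=Y(\mu)\,g(X,Z),\\
(\nabla_uF)(X,u)=(\nabla_XF)(u,u):&\qquad \lambda\,g(\nabla_uu,X)=X(\mu)+X(\lambda),\\
(\nabla_XF)(Y,u)=(\nabla_uF)(X,Y):&\qquad \lambda\,g(\nabla_Xu,Y)=u(\mu)\,g(X,Y).
\end{align*}
The first line gives $X(\mu)=0$, the second then gives $\nabla_uu=0$, and the third gives \eqref{du} with $\theta=u(\mu)/\lambda$.

As $\nabla u$ is symmetric, locally $u=dx$, with $x=0$ at a given point. Then $\lambda$ and $\mu$, and hence $\theta$, are functions of $x$ alone. Integrating $\mathcal{L}_ug=2\theta(g-dx^2)$ along the flow of $u$ gives $g=dx^2+fh$, where $f=\exp(2\int_0^x\theta)$ and $h$ is the metric induced on $x=0$. Since $F=\mu g$ on $u^\perp$, the Gauss equation shows that $h$ has constant curvature $\mu(0)+\theta(0)^2$.
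\end{proof}

\begin{proposition}\label{prop:U}
Let $Rm$ be 3-special. At each point of $U$ we have $C=0$, and $S$ and $\nabla S$ are $u^\perp$-invariant for some unit spacelike vector $u\perp c$.
\end{proposition}

\begin{proof}
Work on a neighborhood $O\subset U$ of the given point that carries a vector field $X\in c^\perp$ with $v=\beta(X)$ nowhere zero, and a unit field $m\in E$ orthogonal to $v$. Thus $L_v=m^\perp$. The tensors $C$ and $S$ are 3-special.

{\em The Weyl tensor.} By corollary~\ref{cor:key}a and (A2), $C_0$ is special along each of the infinitely many null lines in $m^\perp$. It has the symmetries of a Weyl tensor, so $C_0=0$. By corollary~\ref{cor:key}b, $C=0$.

{\em The Ricci tensor.} By corollary~\ref{cor:key}a, $S_0=\lambda(m\otimes m-\frac14g)$ for a smooth function $\lambda$. Let $O'\subset O$ be the set where $\lambda\neq0$. Outside the closure of $O'$ we have $S=0$ by corollary~\ref{cor:key}b.

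On $O'$, formula \eqref{lambda} and $\tr S^i=\tr S_0^i$ show that $\lambda$ is 3-special. Hence so is the endomorphism
\[
A=\lambda^{-1}S+\tfrac14g,\qquad\text{for which}\quad A_0=m\otimes m .
\]
The weight zero part of $A^2-A$ vanishes, so $A^2=A$ by corollary~\ref{cor:key}b. A self-adjoint projector of trace one has the form $\pm u\otimes u$ with $g(u,u)=\pm1$. Here $A(k,k)=0$, so $u\perp k$ and $u$ is spacelike. Comparing with $A_0$, we may take
\[
u=m+zk,\qquad z=A(m,l),
\]
and \eqref{S} holds on $O'$.

The vector field $d\lambda$ is 2-special, so $(d\lambda)_0$ is a multiple of $m$ by corollary~\ref{cor:key}a and (A3). The 2-special vector field $d\lambda-A\,d\lambda$ therefore has vanishing weight zero part, and is zero by corollary~\ref{cor:key}b. Thus $d\lambda$ is a multiple of $u$, and proposition~\ref{prop:warp} gives \eqref{du}. It follows that on $O'$ both $S$ and $\nabla S$ are built from $g$ and $u$ with scalar coefficients, so they are $u^\perp$-invariant.

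{\em The boundary of $O'$.} Since $u$ is orthogonal to $k$ and $v$, two components of \eqref{du} read
\[
\theta=g(\nabla_lu,k)=g(\nabla_lm,k),\qquad
\theta\,g(X,v)=g(\nabla_Xu,v)=g(\nabla_Xm,v)+z|v|^2 .
\]
These express $z$ in terms of functions that are smooth on all of $O$. Hence $u=m+zk$ extends smoothly to $O$. The $u^\perp$-invariance of $S$ and $\nabla S$ holds on the closure of $O'$ by continuity, and elsewhere because both tensors vanish.
\end{proof}

To state the main theorem, put
\begin{equation}\label{d3}
\begin{gathered}
Z_p=\{v\in E_p:\ N_vT_0=0\ \text{ for }T=Rm,\ \nabla Rm,\ \nabla^2Rm\},\\
d_3^c(p)=2-\dim Z_p .
\end{gathered}
\end{equation}
Appendix~\ref{app} verifies that $d_3^c$ is independent of the frame and is the integer so denoted in~\cite{AW}.

\begin{theorem}[{\cite[theorem 6]{AW}}]\label{thm:main}
Let $c$ be a null congruence on a four-dimensional spacetime $(M,g)$, along which $Rm$, $\nabla Rm$, $\nabla^2Rm$ and $\nabla^3Rm$ are special. Let $\Gamma$ consist of the points $p$ where one or more of the following hold:
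\begin{enumerate}[i)]
\item $C_p\neq0$;
\item there is no null line $\tilde c\neq c_p$ along which both $S_p$ and $(\nabla S)_p$ are special;
\item $d_3^c(p)=2$.
\end{enumerate}
Then $c$ is Kundt at every point of $\overline\Gamma$. Every point $p\notin\overline\Gamma$ with $S_p\neq0$ has a neighborhood isometric to
\[
\big((-\epsilon,\epsilon)\times\Sigma,\ dx^2+f(x)h\big),
\]
where $f$ is smooth and positive and $(\Sigma,h)$ is a three-dimensional Lorentzian manifold of constant curvature.
\end{theorem}

\begin{proof}
On $U$, conditions i) and ii) fail by proposition~\ref{prop:U} and (A2). Condition iii) fails by corollary~\ref{cor:key}a, since $Rm$, $\nabla Rm$ and $\nabla^2Rm$ are 1-special. So the open set $U$ is disjoint from $\Gamma$, and hence from $\overline\Gamma$.

Now let $p\notin\overline\Gamma$ and $S_p\neq0$. At every point $q$ near $p$ we have $S_q\neq0$, and i)--iii) all fail. In particular $C_q=0$. Choose $l$ at $q$ along a line $\tilde c$ as in ii), so that $S$ and $\nabla S$ have weight zero by (A2). Choose also $0\neq v\in Z_q$. Then $N_v$ annihilates $S$ and $\nabla S$, which are therefore $L_v$-invariant by lemma~\ref{lem:sl2}a. Thus \eqref{S} holds at $q$ with $u^\perp=L_v$ and $\lambda\neq0$.

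By \eqref{lambda} and \eqref{S}, $\lambda$ and $u\otimes u$ are smooth, so $u$ can be chosen smooth near $p$. The vector $\frac32\lambda\,d\lambda=d(\tr S^2)$ is a contraction of $2S\otimes\nabla S$. It is therefore $u^\perp$-invariant, and so a multiple of $u$. Proposition~\ref{prop:warp} gives the warped product.
\end{proof}

\begin{remark}
In~\cite{AW}, condition ii) is phrased as ``$\{S,\nabla S\}$ is not uniformly of type D''. This agrees with ii) at every point where $S$ and $\nabla S$ do not both vanish. The definition of that phrase in~\cite{AW} asks for a non-zero member, so a literal reading would also put all points with $S=\nabla S=0$ into $\Gamma$. This cannot be intended, since the statement would then fail for an expanding congruence in Minkowski space. Points with $S=0$ and $\nabla S\neq0$ are covered, by the last step in the proof of proposition~\ref{prop:U}.
\end{remark}

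\appendix

\section{Boost weights and the integer $d_3^c$}\label{app}

We have used three elementary facts; see~\cite{Milson,Review} for background.

\begin{enumerate}[({A}1)]
\item Weights add under tensor products and are preserved by contractions and index permutations, and $g$ has weight zero. On special tensors these operations therefore commute with $T\mapsto T_0$. On vectors, $\B{-1}=c$ and $\B{0}=c^\perp$. The spaces $\B{s}$ are built from this flag, so they do not depend on the frame. The weights of a rank $r$ tensor satisfy $|b|\leq r$. Those of the Weyl tensor satisfy $|b|\leq2$, since a skew pair of indices contributes $-1$, $0$ or $1$.

\item Interchanging $k$ and $l$ reverses all weights. So $T$ is special along both $\mathbb{R}k$ and $\mathbb{R}l$ exactly when $T=T_0$, that is, $HT=0$. Any two distinct null lines of a timelike 3-space $L$ can serve as $\mathbb{R}k$ and $\mathbb{R}l$, and then $H\in\so(L)$. Hence an $L$-invariant tensor is special along every null line in $L$.

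\item The algebra $\so(L)$ acts irreducibly on $L$ and trivially on $L^\perp$. So $L$-invariant vectors lie in $L^\perp$, and an $L$-invariant endomorphism preserves $L$ and $L^\perp$. It is a scalar on $L$, because it has a real eigenvalue there and the eigenspace is invariant.
\end{enumerate}

It remains to discuss \eqref{d3}. For special $T$, the equation $N_vT_0=0$ says that $N_vT$ is special. Identify $E$ with $c^\perp/c$. A change of $l$ alters $N_v$ by a skew endomorphism preserving $c$, which does not raise boost order, and rescaling $k$ only rescales $N_v$. So $\dim Z_p$ is independent of the frame.

In~\cite{AW}, $d_3^c(p)$ is the dimension of the span of certain vectors $\langle T|k|Q\rangle\in c_p^\perp/c_p$. Here $T$ runs over the tensors obtained from $g$, $Rm$, $\nabla Rm$ and $\nabla^2Rm$ by linear combinations and the operations in (A1), and $Q\in\B{-1}$ has the same rank $r$ as $T$. The defining formula is
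\[
g\big(\langle T|k|Q\rangle,v\big)=v^al^b\sum_{i=1}^r\left(T_{\cdots b\cdots}\,Q^{\cdots}{}_a{}^{\cdots}-T_{\cdots a\cdots}\,Q^{\cdots}{}_b{}^{\cdots}\right),
\]
where the displayed index is in slot $i$ and the other slots are contracted. By \eqref{N}, the right hand side is the full contraction of $N_vT$ with $Q$. It vanishes for all $Q\in\B{-1}$ exactly when $N_vT_0=0$. Since $N_v$ is a derivation that annihilates $g$, it suffices to impose this for $T=Rm,\nabla Rm,\nabla^2Rm$. The span in question is therefore the orthogonal complement of $Z_p$, and the two definitions agree.

\end{document}
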